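\documentclass[letterpaper,12pt,reqno]{amsart}
\usepackage[margin=2.9cm]{geometry}
\usepackage{amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\med}{med}

\begin{document}
\title[Polynomial distances in minimal spanning trees]{Polynomial distances in the minimal spanning tree of every transitive graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

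\begin{abstract}
We prove that on every connected vertex-transitive graph with $n$ vertices, the distance between two typical vertices in the random minimal spanning tree is at least of order $n^{1/27}$. The constants are absolute, and nothing is assumed about degrees, expansion, or critical percolation. The complete graph shows that no exponent larger than $1/3$ is possible. On an arbitrary graph, short distances force the branch points of the tree into a small deterministic set of hubs. We also obtain lower bounds inside the leading component of Kruskal's process and on infinite Cayley graphs.

These results follow from a new inequality, valid on all finite graphs: three arms in the tree are less likely than two by a fixed power. Its proof uses relative entropy along Prim's algorithm.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
Give the edges of a finite connected graph independent uniform weights and insert them in increasing order of weight. On the complete graph this is the Erd\H{o}s--R\'enyi process. Discarding each edge that would close a cycle turns it into Kruskal's algorithm, whose output is the minimal spanning tree ({\bf MST}). Although the complete graph has diameter one, its MST is long.

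\begin{thm}[\cite{ABR,ABGM}]\label{thm:complete}
The MST of the complete graph on $n$ vertices has expected diameter $\Theta(n^{1/3})$. With distances divided by $n^{1/3}$, and with the uniform measure on its vertices, it converges in distribution to a non-trivial compact measured real tree.
\end{thm}

The limit is expected to be the same for a wide class of high-dimensional graphs \cite{ABGM}. Scaling limits have been established for random $3$-regular graphs \cite{AS} and, with different exponents, for heavy-tailed inhomogeneous random graphs \cite{BS}. Behind this program is a more basic prediction from statistical physics \cite{BBCHS}: in a network without dominant hubs, strong disorder makes optimal paths polynomially long, even when the network has logarithmic diameter. Transitive graphs are the natural test of this prediction.

\medskip
\noindent{\bf Distance problem:} Is there $c>0$ such that, on every connected vertex-transitive graph with $n$ vertices, typical distances in the MST are at least of order $n^c$?

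\medskip
\noindent{\bf Aim of this paper:} We show that the answer is yes. To our knowledge, no polynomial bound was known in this generality. Two lines of earlier work are relevant.

\smallskip
\noindent{\bf (1)} The established route to the geometry of the MST passes through critical percolation. The proof in \cite{ABGM} uses {\L}uczak's theorem \cite{Luczak} that the identity of the largest component, the leader, is settled in the critical window. With universality of the MST in view, Addario-Berry, Bhamidi and Sen \cite{ABS} extended that theorem to the multiplicative coalescent. Similarly, when critical clusters are known to have diameter of order $n^{1/3}$, as on high-dimensional tori \cite{HH} and the hypercube \cite{BBN}, the diameter of the MST is at least as large. These arguments need detailed information about the phase transition. Ours uses none, and in particular does not require the leader to fixate.

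\smallskip
\noindent{\bf (2)} Gladkov and Zimin \cite{GZ} and Gladkov \cite{Gladkov} used decision trees to compare three-point and two-point percolation probabilities on arbitrary graphs. For example, \cite{Gladkov} proves that
\[
\pr(a\leftrightarrow b\leftrightarrow c)^2\le 8\,\pr(a\leftrightarrow b)\,\pr(b\leftrightarrow c)\,\pr(c\leftrightarrow a).
\]
These are the closest precedents for our main tool, Theorem \ref{thm:three}. Arms in the MST must both exist and avoid merging, so the events we need are not monotone in the weights. Polynomial gains between arm probabilities are also known in planar percolation; see \cite{BN,RT}. Our observation that no edge is examined by all three arms is in the spirit of the inequalities of Shearer \cite{CGFS} and Finner \cite{Finner}, although here the examined sets are random. Relative entropy along an exploration was used to bound percolation exponents by Dewan and Muirhead \cite{DM}.

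\subsection{The model}\label{sec:model}
Let $G=(V,E)$ be a connected, locally finite graph. Throughout, the weights $(w_e,\,e\in E)$ are independent real random variables whose laws have no atoms. They need not be identically distributed. When $G$ is finite, $T$ denotes its MST and $d_T$ the graph distance in $T$.

For $t\in(-\infty,\infty]$, let $\cC_t(v)$ be the cluster of $v$ in the graph formed by the edges of weight at most $t$. When all these clusters are finite, let $T_t$ be the union of their minimal spanning trees. For finite $G$, this is Kruskal's forest at time $t$, and $T_\infty=T$. For an integer $r\ge1$, set
\[
B_t(v,r)=\big\{x\in\cC_t(v):\ \text{the distance from $v$ to $x$ in $T_t$ is less than } r\big\}.
\]
In a tree, $[x,y]$ is the set of vertices on the path from $x$ to $y$, endpoints included. The {\em median} $\med(x,y,z)$ is the unique vertex in $[x,y]\cap[y,z]\cap[z,x]$.

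Let $\Gamma$ be a group of automorphisms of $G$ that preserves the law of the weights. We use two symmetry assumptions.

\smallskip
\noindent{\bf Condition I (Large orbits).} $G$ is finite, and every orbit of $\Gamma$ in $V$ has at least $n_0$ elements.

\smallskip
\noindent{\bf Condition II (Transitivity).} $\Gamma$ is transitive on $V$ and satisfies the mass-transport principle: for a fixed $o\in V$ and every $\Gamma$-invariant $f:V\times V\to[0,\infty]$,
\begin{equation}\label{eq:mtp}
\sum_{x\in V}f(o,x)=\sum_{x\in V}f(x,o).
\end{equation}

The identity \eqref{eq:mtp} holds for every transitive action on a finite graph, and for a group acting on any of its Cayley graphs; see \cite[Chapter 8]{LP}. Under Condition II we write $\chi(t)=\E|\cC_t(o)|$ for the susceptibility.

\section{Main results}\label{sec:main}
Our first theorem solves the distance problem.

\begin{thm}\label{thm:main}
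Under Condition I, let $\eta_1,\eta_2$ be uniform vertices, independent of each other and of the weights. For every integer $r\ge1$,
\[
\pr\big(d_T(\eta_1,\eta_2)<r\big)\le 6\bigg(\frac{r}{n_0^{1/27}}\bigg)^{1/2}.
\]
In particular, this holds with $n_0=n$ on every connected vertex-transitive graph with $n$ vertices and i.i.d.\ weights.
\end{thm}

The theorem covers all finite Cayley graphs, of any degree. It also covers long-range and hierarchical models, in which $w_e$ is exponential with an arbitrary invariant rate, and multi-type models on the complete graph with at least $n_0$ vertices of each type.

Some hypothesis is needed, since a balanced binary tree is its own MST. In that example the median of three typical vertices lies near the root. The next theorem shows that such hubs are the only possible cause of short distances.

\begin{thm}\label{thm:hubs}
Let $G$ be any finite connected graph. Let $\eta_1,\eta_2,\eta_3$ be i.i.d.\ vertices with an arbitrary law, independent of the weights, and let $m$ be their median in $T$. For every integer $r\ge1$ and every $\eps>0$, there is a deterministic set $W\subseteq V$ with $|W|\le(27/\eps)^{26}r^{27}$ such that
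\[
\pr\Big(\max_{i}d_T(\eta_i,m)<r\ \text{ and }\ m\notin W\Big)\le\eps .
\]
\end{thm}

The bound on $|W|$ does not depend on $G$ or on the laws of the weights.

We turn to earlier times in Kruskal's process. In the multiplicative coalescent, a component that accounts for nearly all of the sum of squared masses is likely to remain the leader \cite{ABS}. On a finite transitive graph, the expected sum of squared cluster sizes is $n\chi(t)$. A component holding a fixed share of this quantity is already polynomially long in $n$, whatever its own size.

\begin{thm}\label{thm:leader}
Assume Condition II and $|V|=n<\infty$. For every $t$, every $\delta>0$ and every integer $r\ge1$,
\[
\pr\Big(T_t\text{ has a component }\cC\text{ with }|\cC|^2\ge\delta n\chi(t)\text{ and }\diam\cC<r\Big)
\le72\bigg(\frac{r}{\delta n^{1/27}}\bigg)^{27/26}.
\]
\end{thm}

For a size-biased cluster, the susceptibility takes the place of $n$, and the graph may be infinite.

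\begin{thm}\label{thm:chi}
Under Condition II, if $\chi(t)<\infty$, then for every integer $r\ge1$,
\[
\frac{\E|B_t(o,r)|}{\chi(t)}\le300\bigg(\frac{r}{\chi(t)^{1/27}}\bigg)^{1/2}.
\]
\end{thm}

The {\em wired minimal spanning forest} of an infinite graph consists of those edges that are the lightest edge leaving some finite set of vertices \cite{LPS}.

\begin{cor}\label{cor:wired}
There is an absolute constant $c>0$ such that, for every infinite graph satisfying Condition II and every integer $k\ge1$,
\[
\pr\big(o\text{ is the midpoint of a path of length $2k$ in the wired forest}\big)\ge ck^{-81}.
\]
\end{cor}

All of these results come from an inequality for invasion percolation with three sources. (See \cite{AB} for multi-source invasion on the complete graph.) Let $H$ be a finite loopless multigraph with independent atomless weights and three distinct, pairwise non-adjacent vertices $s_1,s_2,s_3$, called sources. Suppose that identifying the sources makes $H$ connected. The MST of the resulting graph is a forest $F$ in $H$, with one tree for each source. Give the vertices in the tree of $s_i$ {\em color} $i$.

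Fix $t\in(-\infty,\infty]$, an integer $r\ge1$, and a finite measure $\nu$ on the vertices of $H$. Let $V_i$ be the set of vertices of color $i$ whose path to $s_i$ in $F$ has all its weights at most $t$. Let $V_i'\subseteq V_i$ consist of those for which this path has length less than $r$; in particular $s_i\in V_i'$. Put $X_i=\nu(V_i)$ and $Y_i=\nu(V_i')$.

\begin{thm}\label{thm:three}
In this setting,
\[
\E\big[Y_1Y_2Y_3\,\ind\{\max\nolimits_iY_i\le1\}\big]\le\Big(\max_{i\ne j}\E[Y_iX_j]\Big)^{27/26}.
\]
\end{thm}

With exponent $1$ the inequality is trivial. To see why any larger exponent is useful, suppose that the MST of a transitive graph has diameter less than $r$. A given vertex is the median of three uniform vertices with probability $1/n$, and lies between two of them with probability at most $r/n$. A bound of the form $1/n\le C(r/n)^{27/26}$ then forces $r\ge cn^{1/27}$.

We do not expect our exponent to be sharp. We believe that the complete graph is extremal.

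\begin{conj}\label{conj}
For every $\eps>0$ there is $c>0$ such that $\pr(d_T(\eta_1,\eta_2)+1\le cn^{1/3})\le\eps$ on every connected vertex-transitive graph with $n$ vertices and i.i.d.\ weights.
\end{conj}

\begin{rem}
The exponent $3/2$ in Theorem \ref{thm:three} would prove Conjecture \ref{conj}, but that inequality is false, even up to a constant factor. Take $K_{3,k}$ with uniform weights on $[0,1]$, and let $\nu$ be counting measure on the side $\{x_1,x_2,x_3\}$. Join $x_i$ to a new vertex $s_i$ by an edge whose weight is uniform on $[1/2,1/2+\delta]$, and take $t=\infty$ and $r\ge2$. As $\delta\to0$, the left side tends to $2^{-k}$, the probability that the $x_i$ are pairwise disconnected at level $1/2$. The maximum on the right is at most $6(5/8)^k+o(1)$, and $(5/8)^{3/2}<1/2$.
\end{rem}

\section{Preliminaries}\label{sec:prelim}
\subsection{Spanning trees}
Ties between weights have probability zero; we break them by a fixed ordering of the edges. We use three standard properties of the MST of a finite connected multigraph.
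\begin{itemize}
\item[(T1)] The lightest edge leaving a non-empty proper subset of the vertices belongs to the tree.
\item[(T2)] If two vertices are joined by a path with all weights at most $t$, then their path in the tree has this property.
\item[(T3)] Lowering the weight of one edge $e$ either leaves the tree unchanged, or adds $e$ and deletes one edge of the tree path between the endpoints of $e$.
\end{itemize}

\subsection{Entropy}
We write $D(\cdot\,\|\,\cdot)$ for relative entropy. For a bounded measurable $f:[0,1]\to[0,\infty)$, put $\bar f=\int_0^1f$ and
\[
\Ent(f)=\int_0^1f\log(f/\bar f),\qquad\Ent(0)=0.
\]
This functional is non-negative. It is convex because $(x,y)\mapsto x\log(x/y)$ is convex. If $f$ is a probability density, then $\Ent(f)=D(f\,\|\,1)$.

\begin{lem}\label{lem:triangle}
If $f=f_1+f_2-f_3$ and $0\le f_i\le f$ for each $i$, then $\Ent(f)\le3\sum_{i=1}^3\Ent(f_i)$.
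\end{lem}
\noindent{\bf Proof:}
Taylor's formula for $x\mapsto x\log(x/y)-x+y$ at $x=y$ gives
\[
\Ent(f)=\int_0^1\!\!\int_0^1\frac{(1-s)\big(f(u)-\bar f\big)^2}{(1-s)\bar f+sf(u)}\,ds\,du,
\]
with the convention $0/0=0$, and the same formula holds for each $f_i$. Now use $(f-\bar f)^2\le3\sum_i(f_i-\bar f_i)^2$ and $(1-s)\bar f+sf\ge(1-s)\bar f_i+sf_i$. \qed

\begin{lem}\label{lem:opposite}
Let $g,\rho,\rho'$ be bounded probability densities on $[0,1]$, with $\rho$ non-increasing and $\rho'$ non-decreasing. Then $\Ent(g)\le D(g\,\|\,\rho)+D(g\,\|\,\rho')$.
\end{lem}
\noindent{\bf Proof:}
We may assume that the right side is finite. Chebyshev's integral inequality gives $\int\rho\rho'\le1$. By Jensen's inequality,
\[
D(g\,\|\,\rho)+D(g\,\|\,\rho')-\Ent(g)=\int g\log\frac{g}{\rho\rho'}\ge-\log\int\rho\rho'\ge0,
\]
as required. \qed

\medskip
We also need the chain rule. Let $Q,R$ be probability measures on a standard Borel space, let $\cG_0$ be the $\sigma$-field generated by a random element, and let $\cG_k=\cG_0\vee\sigma(\xi_1,\dots,\xi_k)$ for real random variables $\xi_1,\dots,\xi_K$. Then
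\begin{equation}\label{eq:chain}
D(Q\,\|\,R)\ge\sum_{k=1}^K\E_Q\Big[D\big(Q(\xi_k\in\cdot\mid\cG_{k-1})\,\big\|\,R(\xi_k\in\cdot\mid\cG_{k-1})\big)\Big].
\end{equation}
Equality holds if $\cG_0$ is trivial and $\cG_K$ is the whole $\sigma$-field.

\subsection{Two explorations}\label{sec:explore}
We work in the setting of Theorem \ref{thm:three}. Write $w_e=\varphi_e(U_e)$, where $\varphi_e$ is the quantile function of $w_e$ and the coordinates of $U=(U_e)$ are independent and uniform on $(0,1)$. From here to the end of Section \ref{sec:three}, $\pr$ is the law of $U$.

\medskip
\noindent{\bf Exploration from the sources.}
Initially only the sources have been reached. As long as some unrevealed edge has a reached endpoint, reveal $U_e$ for the first such edge $e$ in a fixed order. When there is none, use the lightest edge leaving the reached set to reach one more vertex, and continue. This is Prim's algorithm, and by (T1) it builds $F$.

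Let $e_1,\dots,e_K$ be the edges of $H$ in the order revealed, and put
\[
\xi_k=U_{e_k},\qquad\cF_k=\sigma(\xi_1,\dots,\xi_k).
\]
When $e_k$ is revealed, exactly one of its endpoints has been reached. Call this endpoint the {\em owner} of $e_k$, and let $\kappa_k$ be its color. Both $e_k$ and $\kappa_k$ are $\cF_{k-1}$-measurable, and $\cF_K=\sigma(U)$.

The sets $V_i$ are not monotone functions of $U$. They are, however, monotone in each $\xi_k$, in a direction that is known before $\xi_k$ is revealed.

\begin{lem}\label{lem:monotone}
Suppose that the owner of $e$ has color $i$. If $U_e$ is decreased and the other coordinates are kept fixed, then the owner and its color do not change, $V_i$ can only gain vertices, and $V_j$ can only lose vertices for $j\ne i$.
\end{lem}
\noindent{\bf Proof:}
Write $e=xy$, where $x$ is the owner. The two runs of the exploration agree until $e$ is revealed. Hence $x$ is the owner in both, and has the same path to $s_i$ in both forests.

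If the forest does not change, then only vertices whose path uses $e$ are affected. They have color $i$, and the weights on their paths do not increase.

Otherwise, by (T3), $e$ replaces an edge $e'$. Since the path of $x$ is unchanged, $e'$ lies on the path from $y$ to its source and not on that of $x$. Let $S$ be the set of vertices whose old path uses $e'$. Vertices outside $S$ keep their paths and the weights on them. Vertices in $S$ are now attached through $x$, so they have color $i$. By (T2), those that belonged to $V_i$ still do. \qed

\medskip
\noindent{\bf Exploration towards the sources.}
Let $x$ be a vertex other than a source. Starting from $\{x\}$, repeatedly add the other endpoint of the lightest edge leaving the current set, and stop on reaching a source. Let $I(x)$ be the set of vertices visited, excluding that source, and let $A(x)$ be the set of edges with an endpoint in $I(x)$. For a source, set $I(s_i)=A(s_i)=\emptyset$.

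The procedure examines exactly the weights in $A(x)$. By (T1), every edge that it crosses lies in $F$. Thus all vertices of $I(x)$ have the color of $x$, and the procedure finds the path from $x$ to its source. In particular,
\begin{equation}\label{eq:determined}
\{x\in V_j'\}\ \text{ is determined by }\ A(x)\text{ and }(U_e,\,e\in A(x)).
\end{equation}

\begin{lem}\label{lem:readtwo}
Let $\{i,j,l\}=\{1,2,3\}$. If $x$ has color $j$, $y$ has color $l$, and $\kappa_k=i$, then $e_k\notin A(x)\cap A(y)$.
\end{lem}
\noindent{\bf Proof:}
Otherwise $e_k$ would have an endpoint of each of the three colors. \qed

\medskip
Finally, fix at most two vertices and let $A$ be the union of their sets $A(\cdot)$. Run their explorations first, and then the first $k$ steps of the exploration from the sources. Each query is chosen as a function of the previous answers. Consequently, given all these answers,
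\begin{equation}\label{eq:fresh}
\text{the variables }U_e,\ e\notin A\cup\{e_1,\dots,e_k\},\text{ are independent and uniform under }\pr.
\end{equation}

\section{Proof of Theorem \ref{thm:three}}\label{sec:three}
Here is the plan. We condition on three arms and measure, by entropy, how far each $\xi_k$ is from uniform. Comparison with two arms bounds this bias on edges not examined by two of the arms. With Lemma \ref{lem:monotone}, it also bounds the bias on edges not examined by one given arm, at steps of the other two colors. By Lemma \ref{lem:readtwo}, the full bias is a signed sum of three such terms.

Write
\[
\Omega_0=\{\max\nolimits_iY_i\le1\},\qquad Z=\E[Y_1Y_2Y_3\ind_{\Omega_0}],\qquad M=\max_{i\ne j}\E[Y_iX_j].
\]
We may assume that $Z>0$, and then $M\ge Z>0$. Define a probability measure on quadruples $(U,x_1,x_2,x_3)$ by
\[
d\bQ=\frac1Z\,\ind_{\Omega_0}\prod_{i=1}^3\ind\{x_i\in V_i'\}\ d(\pr\otimes\nu^{\otimes3}).
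\]
Its $U$-marginal $\bQ_U$ has density $Y_1Y_2Y_3\ind_{\Omega_0}/Z$ with respect to $\pr$. Put
\[
a_i=\E_\bQ\log Y_i\in(-\infty,0],\qquad L_i=\log(M/Z)+a_i .
\]
Then
\begin{equation}\label{eq:total}
D(\bQ_U\,\|\,\pr)=\log(1/Z)+a_1+a_2+a_3 .
\end{equation}

For $J\subset\{1,2,3\}$ with $|J|\le2$, let $A_J=\bigcup_{j\in J}A(x_j)$ and
\[
\cG_k^J=\sigma\big((x_j)_{j\in J},\ A_J,\ (U_e)_{e\in A_J}\big)\vee\cF_k .
\]
The event $\{e_k\notin A_J\}$ belongs to $\cG_{k-1}^J$. On this event, let $g_k^J$ be the conditional density of $\xi_k$ given $\cG_{k-1}^J$ under $\bQ$. By \eqref{eq:fresh} it exists, and it is almost surely a bounded function. On the complementary event set $g_k^J=0$. We abbreviate the superscripts $\{j\}$ and $\{j,l\}$ to $j$ and $jl$. In the next two propositions, $\{i,j,l\}=\{1,2,3\}$.

\begin{prop}\label{prop:two}
$\displaystyle\sum_{k=1}^K\E_\bQ\Ent\big(g_k^{jl}\big)\le L_i$.
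\end{prop}
\noindent{\bf Proof:}
Let $Q$ be the law of $(U,x_j,x_l)$ under $\bQ$, and define a probability measure $R$ by
\[
dR=\frac{\ind\{x_j\in V_j',\ x_l\in V_l'\}}{\E[Y_jY_l]}\ d(\pr\otimes\nu^{\otimes2}).
\]
Since $Y_l\le X_l$,
\[
\frac{dQ}{dR}=\frac{\E[Y_jY_l]}{Z}\,Y_i\ind_{\Omega_0}\le\frac MZ\,Y_i,
\]
and so $D(Q\,\|\,R)\le L_i$. By \eqref{eq:determined}, the density defining $R$ is $\cG_0^{jl}$-measurable. Hence \eqref{eq:fresh} shows that, on $\{e_k\notin A_{\{j,l\}}\}$, the conditional law of $\xi_k$ given $\cG_{k-1}^{jl}$ is uniform under $R$. The claim follows from \eqref{eq:chain}. \qed

\begin{prop}\label{prop:one}
$\displaystyle\sum_{k=1}^K\E_\bQ\big[\Ent\big(g_k^{j}\big)\ind\{\kappa_k\ne j\}\big]\le L_i+L_l$.
\end{prop}
\noindent{\bf Proof:}
Now let $Q$ be the law of $(U,x_j)$ under $\bQ$. For $b\in\{i,l\}$, define a probability measure $R^b$ by
\[
dR^b=\frac{\ind\{x_j\in V_j'\}\,X_b}{\E[Y_jX_b]}\ d(\pr\otimes\nu).
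\]
Then
\[
\frac{dQ}{dR^i}=\frac{\E[Y_jX_i]}{Z}\cdot\frac{Y_iY_l}{X_i}\,\ind_{\Omega_0}\le\frac MZ\,Y_l .
\]
Thus $D(Q\,\|\,R^i)\le L_l$, and in the same way $D(Q\,\|\,R^l)\le L_i$.

By \eqref{eq:determined} and \eqref{eq:fresh}, on $\{e_k\notin A(x_j)\}$ the conditional density of $\xi_k$ given $\cG_{k-1}^j$ under $R^b$ is
\[
\rho_k^b(u)=\frac{\E\big[X_b\mid\cG_{k-1}^j,\ \xi_k=u\big]}{\E\big[X_b\mid\cG_{k-1}^j\big]}.
\]
Here $x_j$ is held fixed, and the expectations integrate the unrevealed coordinates of $U$ against Lebesgue measure. The denominator is positive $Q$-almost surely.

Whatever values the unrevealed coordinates take, the owner of $e_k$ has color $\kappa_k$. By Lemma \ref{lem:monotone}, $\rho_k^b$ is therefore non-increasing if $\kappa_k=b$, and non-decreasing otherwise. When $\kappa_k\ne j$, exactly one of $i,l$ equals $\kappa_k$, so $\rho_k^i$ and $\rho_k^l$ are monotone in opposite directions. Lemma \ref{lem:opposite} gives
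\[
\Ent\big(g_k^j\big)\le D\big(g_k^j\,\|\,\rho_k^i\big)+D\big(g_k^j\,\|\,\rho_k^l\big)\quad\text{on }\{e_k\notin A(x_j),\ \kappa_k\ne j\}.
\]
Take expectations, sum over $k$, and apply \eqref{eq:chain} to each of $R^i$ and $R^l$. \qed

\medskip
\noindent{\bf Completing the proof of Theorem \ref{thm:three}:}
Let $f_k^J=\E_\bQ[g_k^J\mid\cF_{k-1}]$, so that
\begin{equation}\label{eq:f}
f_k^J(u)\,du=\bQ\big(\xi_k\in du,\ e_k\notin A_J\mid\cF_{k-1}\big).
\end{equation}
In particular, $0\le f_k^J\le f_k^\emptyset$. Convexity of $\Ent$ gives
\begin{equation}\label{eq:jensen}
\Ent\big(f_k^J\big)\le\E_\bQ\big[\Ent\big(g_k^J\big)\mid\cF_{k-1}\big].
\end{equation}
Under $\pr$ the $\xi_k$ are independent and uniform. The equality case of \eqref{eq:chain} therefore yields
\begin{equation}\label{eq:sum}
D(\bQ_U\,\|\,\pr)=\sum_{k=1}^K\E_\bQ\Ent\big(f_k^\emptyset\big).
\end{equation}

Consider the $\cF_{k-1}$-measurable event $\{\kappa_k=i\}$, and let $j,l$ be the other two colors. On this event, Lemma \ref{lem:readtwo} shows that $\bQ$-almost surely
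\[
1=\ind\{e_k\notin A(x_j)\}+\ind\{e_k\notin A(x_l)\}-\ind\{e_k\notin A(x_j)\cup A(x_l)\}.
\]
By \eqref{eq:f}, it follows that $f_k^\emptyset=f_k^j+f_k^l-f_k^{jl}$. Lemma \ref{lem:triangle} now gives
\[
\Ent\big(f_k^\emptyset\big)\le3\Big(\Ent\big(f_k^j\big)+\Ent\big(f_k^l\big)+\Ent\big(f_k^{jl}\big)\Big)\quad\text{on }\{\kappa_k=i\}.
\]
Insert this in \eqref{eq:sum} and use \eqref{eq:jensen}. By Proposition \ref{prop:one}, the terms with one superscript sum to at most $2(L_1+L_2+L_3)$. By Proposition \ref{prop:two}, those with two superscripts sum to at most $L_1+L_2+L_3$. Together with \eqref{eq:total}, this shows that
\[
\log(1/Z)+\sum_ia_i\le9\sum_iL_i=27\log(M/Z)+9\sum_ia_i .
\]
Since each $a_i\le0$, we conclude that $\log(1/Z)\le27\log(M/Z)$, that is, $Z^{26}\le M^{27}$. \qed

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:hubs}}\label{sec:median}
We return to the graph $G$. Given $t$, $r$, and a measure $\nu$ on $V$ with finite point masses, define
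\begin{align*}
\tau(v)&=\E\Big[\nu^{\otimes3}\big\{(x,y,z)\in B_t(v,r)^3:\ \med(x,y,z)=v\big\}\ \ind\{\nu(\cC_t(v))\le1\}\Big],\\
\pi(v)&=\E\Big[\nu^{\otimes2}\big\{(x,y)\in B_t(v,r)\times\cC_t(v):\ v\in[x,y]\big\}\Big].
\end{align*}
Paths and medians are taken in $T_t$.

\begin{prop}\label{prop:median}
If $G$ is finite, then $\tau(v)\le27\,\pi(v)^{27/26}$ for every $v\in V$.
\end{prop}
\noindent{\bf Proof:}
Let $\lambda$ assign a label in $\{1,2,3\}$ to each edge at $v$. Form $H_\lambda$ by splitting $v$ into three sources, with $s_i$ receiving the edges labeled $i$, and set $\nu(s_i)=\nu(v)$. Identifying the sources gives back $G$, so the forest $F$ has the same edges as $T$. After identifying $s_i$ with $v$, the set $V_i$ consists of $v$ and the vertices of $\cC_t(v)$ whose path from $v$ starts with an edge labeled $i$. Moreover, $V_i'=V_i\cap B_t(v,r)$.

If $x\in V_i'$ and $y\in V_j$ with $i\ne j$, then $v\in[x,y]$. Hence $\E[Y_iX_j]\le\pi(v)$. Since $Y_i\le\nu(\cC_t(v))$, Theorem \ref{thm:three} shows that for every $\lambda$,
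\begin{equation}\label{eq:label}
\E\big[Y_1Y_2Y_3\,\ind\{\nu(\cC_t(v))\le1\}\big]\le\pi(v)^{27/26}.
\end{equation}
Now let $(x,y,z)\in B_t(v,r)^3$ have median $v$. The paths from $v$ to those of $x,y,z$ that differ from $v$ start with distinct edges. A uniformly chosen $\lambda$ therefore puts $(x,y,z)$ in $V_1'\times V_2'\times V_3'$ with probability at least $1/27$. Averaging \eqref{eq:label} over $\lambda$ completes the proof. \qed

\medskip
For the rest of this section, take $t=\infty$ and let $\nu$ be the common law of independent vertices $\eta_1,\eta_2,\eta_3$, whose median is $m$. At most $r$ vertices of a path $[x,y]$ are at distance less than $r$ from $x$. Thus
\begin{equation}\label{eq:sums}
\sum_{v\in V}\pi(v)\le r,\qquad\text{while}\qquad\tau(v)=\pr\Big(m=v,\ \max_id_T(\eta_i,v)<r\Big).
\end{equation}

\noindent{\bf Proof of Theorem \ref{thm:hubs}:}
Put $\theta=(\eps/(27r))^{26}$ and $W=\{v:\pi(v)\ge\theta\}$. By \eqref{eq:sums}, $|W|\le r/\theta=(27/\eps)^{26}r^{27}$. By Proposition \ref{prop:median},
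\[
\sum_{v\notin W}\tau(v)\le27\,\theta^{1/26}\sum_{v\in V}\pi(v)\le\eps,
\]
which is the desired bound. \qed

\medskip
\noindent{\bf Proof of Theorem \ref{thm:main}:}
Here $\nu$ is uniform, so $\pi$ is constant on each orbit of $\Gamma$. By \eqref{eq:sums}, $\pi(v)\le r/n_0$ for all $v$. If $\eta_2$ and $\eta_3$ are both at distance less than $r$ from $\eta_1$, then all three vertices are at distance less than $r$ from $m$. Conditioning on $(T,\eta_1)$ and using the Cauchy--Schwarz inequality, we get
\begin{align*}
\pr\big(d_T(\eta_1,\eta_2)<r\big)^2&\le\pr\big(d_T(\eta_1,\eta_2)<r,\ d_T(\eta_1,\eta_3)<r\big)\\
&\le\sum_{v\in V}\tau(v)\le27\,r\Big(\frac r{n_0}\Big)^{1/26}=27\bigg(\frac{r}{n_0^{1/27}}\bigg)^{27/26}.
\end{align*}
This proves the theorem when $r\le n_0^{1/27}$. For larger $r$ the bound is trivial. \qed

\section{Proofs of Theorems \ref{thm:leader} and \ref{thm:chi}}\label{sec:kruskal}
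Throughout this section Condition II is in force. We write $\cC=\cC_t(o)$, $B=B_t(o,r)$ and $\chi=\chi(t)$, and assume that $\chi<\infty$. We will use the tree-graph inequality of Aizenman and Newman \cite{AN}:
\begin{equation}\label{eq:treegraph}
\E|\cC|^2\le\chi^3 .
\end{equation}

\begin{lem}\label{lem:ball}
For every real $N>0$,
\[
\E\big[|B|^2\ind\{|\cC|\le N\}\big]\le27\,N^3\Big(\frac{r\chi}{N^2}\Big)^{27/26}.
\]
\end{lem}
\noindent{\bf Proof:}
Let $\nu$ give mass $1/N$ to every vertex. We first check that $\tau(o)\le27\pi(o)^{27/26}$ even if $G$ is infinite. Apply Proposition \ref{prop:median} to the subgraphs induced by larger and larger balls of $G$ around $o$. The random variables defining $\tau(o)$ and $\pi(o)$ take their limiting values once the ball contains $\cC$. They are bounded by $1$ and $|\cC|^2/N^2$ respectively, so \eqref{eq:treegraph} and dominated convergence give the claim.

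Apply \eqref{eq:mtp} to the variables $x$ and $v$ in the definition of $\pi$. This gives
\[
N^2\pi(o)=\E\sum_{y\in\cC}\big|[o,y]\cap B\big|\le r\chi .
\]
In the same way, $N^3\tau(o)$ is the expected number, on the event $\{|\cC|\le N\}$, of pairs $(y,z)\in\cC^2$ such that $o,y,z$ are all at distance less than $r$ from their median. Every pair in $B^2$ has this property. Hence $N^3\tau(o)\ge\E[|B|^2\ind\{|\cC|\le N\}]$, and the lemma follows. \qed

\medskip
\noindent{\bf Proof of Theorem \ref{thm:leader}:}
For $k\ge1$, let $N_k=2^k(\delta n\chi)^{1/2}$. A component of $T_t$ with diameter less than $r$ and size in $[N_k/2,N_k]$ contributes at least $N_k^3/8$ to
\[
\sum_{v\in V}|B_t(v,r)|^2\,\ind\{|\cC_t(v)|\le N_k\}.
\]
By Lemma \ref{lem:ball}, the expected number of such components is at most
\[
216\,n\Big(\frac{r}{4^k\delta n}\Big)^{27/26}\le216\cdot4^{-k}\bigg(\frac{r}{\delta n^{1/27}}\bigg)^{27/26}.
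\]
Summing over $k\ge1$ gives the result. \qed

\medskip
\noindent{\bf Proof of Theorem \ref{thm:chi}:}
Put $\eps=r/\chi^{1/27}$, and now let $N_k=2^k\eps^{1/2}\chi$ for $k\ge0$. Clearly $\E[|B|\ind\{|\cC|\le N_0\}]\le\eps^{1/2}\chi$. For $k\ge1$, the Cauchy--Schwarz and Markov inequalities and Lemma \ref{lem:ball} give
\[
\E\big[|B|\ind\{N_{k-1}<|\cC|\le N_k\}\big]^2\le\frac{2\chi}{N_k}\cdot27N_k^3\Big(\frac{r\chi}{N_k^2}\Big)^{27/26}=54\,\chi^2\eps\,4^{-k/26}.
\]
Since $\sum_{k\ge1}2^{-k/26}\le26/\log2<38$, we obtain
\[
\E|B|\le\big(1+38\sqrt{54}\big)\eps^{1/2}\chi\le300\,\eps^{1/2}\chi,
\]
as claimed. \qed

\medskip
\noindent{\bf Proof of Corollary \ref{cor:wired}:}
We first recall why $\chi(\cdot)$ takes every value in $(1,\infty)$; cf.\ \cite{AN}. By monotone convergence, it is left-continuous and tends to infinity as $t\to\infty$. For $t'>t$, the configuration at level $t'$ arises from that at level $t$ by independently adding each edge $e$ with probability $q_e=\pr(w_e\le t'\mid w_e>t)$, read as $0$ when undefined. Splitting open paths at the added edges and using the van den Berg--Kesten inequality gives
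\[
\chi(t')\le\sum_{j\ge0}\chi(t)^{j+1}\Big(\sum_{e\ni o}q_e\Big)^j .
\]
Thus $\chi(\cdot)$ is right-continuous wherever it is finite. The same bound, started from the empty configuration, shows that $\chi(t')\to1$ as $t'\to-\infty$.

We may therefore choose $t$ with $\chi=(600^2\cdot2k)^{27}$. Theorem \ref{thm:chi} with $r=2k$ gives $\E[|\cC|\ind\{\diam\cC<2k\}]\le\chi/2$, where the diameter is measured in $T_t$. By \eqref{eq:treegraph}, $\E[|\cC|\ind\{|\cC|>4\chi^2\}]\le\chi/4$. Hence
\begin{equation}\label{eq:density}
\E\bigg[\frac{\ind\{\diam\cC\ge2k\}}{|\cC|}\bigg]\ge\frac{\E\big[|\cC|\ind\{\diam\cC\ge2k,\ |\cC|\le4\chi^2\}\big]}{16\chi^4}\ge\frac1{64\chi^3}.
\end{equation}
Every component of diameter at least $2k$ contains the midpoint of a path of length $2k$. By \eqref{eq:mtp}, the probability that $o$ is such a midpoint in $T_t$ is at least the left side of \eqref{eq:density}. Finally, each edge $e=xy$ of $T_t$ is the lightest edge leaving the finite cluster of $x$ formed by the edges lighter than $e$. So $T_t$ is contained in the wired forest, and the corollary follows. \qed

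\end{document}
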